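\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{propos}[theor]{Proposition}
\newtheorem*{repA}{Theorem~\ref*{thm:A}}
\newtheorem*{repB}{Proposition~\ref*{prop:B}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb Z}
\def\phi{\varphi}

\begin{document}

\title[Orbits and two-generator subgroups of mapping tori]{On orbits in free groups and two-generator subgroups of mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andrew, Bering, Kapovich and Vidussi that, in the mapping torus of an injective endomorphism of a free group of any rank, a non-free two-generator subgroup is conjugate to a finitary sub-mapping torus. The original argument uses the Feighn--Handel proof of coherence and a theorem of Magnus on presentations. Ours uses the Nielsen--Schreier theorem and reduced words.
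\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Jaco and Shalen~\cite[Theorem~VI.4.1]{JS79} showed that two elements of the fundamental group of an orientable atoroidal Haken 3-manifold generate a subgroup that is free, free abelian, or of finite index. Andrew, Bering, Kapovich and Vidussi~\cite{ABKV} found a counterpart of this result for mapping tori of free groups, and applied it to fully irreducible automorphisms, one-relator groups with torsion and RFRS groups. The purpose of this paper is to give an elementary proof of their main theorem.

Given a free group $F$ and an injective endomorphism $\phi$ of $F$, the \emph{mapping torus} of $\phi$ is the ascending HNN extension
\[
G_\phi=\langle F,t\mid tft^{-1}=\phi(f),\ f\in F\rangle ,
\]
which contains $F$ as a subgroup. Following~\cite{ABKV}, a \emph{finitary sub-mapping torus} of $G_\phi$ is a subgroup $\langle s,V\rangle$, where $s=ut^m$ for some $u\in F$ and $m\ge1$, and where $V\le F$ is nontrivial, finitely generated, and satisfies $sVs^{-1}\le V$.

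\begin{theor}[Andrew--Bering--Kapovich--Vidussi]\label{thm:A}
Suppose that $\phi$ is an injective endomorphism of a free group $F$ of finite or infinite rank. If $H\le G_\phi$ is generated by two elements, then $H$ is free or is conjugate to a finitary sub-mapping torus of $G_\phi$.
\end{theor}

The proof in~\cite{ABKV} begins with an easy reduction to the case $H=\langle ut^m,v\rangle$ with $u,v\in F$. It then enters Feighn and Handel's proof that $G_\phi$ is coherent. The subgroup $H$ is represented by an invariant graph pair of least relative rank, the pair is tightened~\cite[Proposition~5.4]{FH99}, and the argument of~\cite[Section~6]{FH99} extracts a finite presentation of $H$. If the relative rank is not zero, this presentation has deficiency two, and a theorem of Magnus~\cite{Mag39} shows that $H$ is free. Linton's later description of general finitely generated subgroups of $G_\phi$~\cite{Lin25} also builds on the Feighn--Handel tightening procedure.

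We keep the initial reduction from~\cite{ABKV} and replace the rest by the following statement about free groups, which is proved by a one-paragraph induction.

\begin{propos}\label{prop:B}
Let $\psi$ be an injective endomorphism of a free group $F$, let $v\in F$, and put $v_i=\psi^i(v)$ for $i\ge0$. If $V=\langle v_0,v_1,v_2,\dots\rangle$ is not finitely generated, then $v_0,v_1,v_2,\dots$ is a free basis of $V$.
\end{propos}

We apply this with $\psi$ equal to conjugation by $s=ut^m$. If $V$ is finitely generated, then $\langle s,v\rangle$ is a finitary sub-mapping torus by definition (or cyclic, if $v=1$). If it is not, then the $v_i$ satisfy no relation, and it follows that $s$ and $v$ satisfy none.

The idea behind Proposition~\ref{prop:B} is as follows. If $V$ has infinite rank, the orbit must leave every finitely generated free factor of $V$. The first term to leave satisfies no equation over the earlier terms. But a relation among $v_0,\dots,v_n$ is repeated by every $n+1$ consecutive terms of the orbit. It matters here that we use free factors of $V$ and not of $F$.

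\begin{ex}
Let $F=F(a,b)$, $\psi(a)=bab^{-1}$, $\psi(b)=b$ and $v=a$, so that $v_i=b^iab^{-i}$. No proper free factor of $F$ contains both $v_0$ and $v_1$, since such a factor is cyclic. However, $V$ has infinite rank, so each finite subset of $V$ lies in a proper free factor of $V$.
\end{ex}

The individual tools are classical. Lemma~\ref{lem:factor} is the familiar fact that free factors are dependence-closed, in the language of Rosenmann~\cite{Ros01} and Rosenmann and Ventura~\cite[Section~1]{RV}. Passing to a finitely generated free factor of an ascending union is borrowed from a standard proof of the Higman--Takahasi chain condition; see~\cite{Tak51} for that result and~\cite[Section~2]{RV} for such an argument. Lemma~\ref{lem:rewrite} is the rewriting used in Magnus' method for one-relator groups. We prove both lemmas below. Thus the only result we quote is the Nielsen--Schreier theorem: \emph{every subgroup of a free group is free}~\cite[Chapter~I]{LS77}.

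\section{Orbits in free groups}

\begin{df}
A finite or infinite sequence of elements $g_0,g_1,\dots$ of a group is \emph{independent} if $W(g_0,g_1,\dots)\ne1$ for every nonempty freely reduced word $W$ in the corresponding variables. Equivalently, the sequence is a free basis of the subgroup that it generates. The empty sequence is independent.
\end{df}

\begin{lem}\label{lem:factor}
Let $V$ be a free group with basis $B$, let $A\subseteq B$, and put $U=\langle A\rangle$. If $u_1,\dots,u_n$ is an independent sequence in $U$ and $g\in V\setminus U$, then $u_1,\dots,u_n,g$ is independent.
\end{lem}

\begin{proof}
Write the reduced word for $g$ as $ahb$, where $a,b\in U$ and $h$ is a nonempty word whose first and last letters lie outside $A^{\pm1}$. For $j\ge1$ the reduced form of $h^j$ has the same first and last letters as $h$, as one sees by writing $h=cdc^{-1}$ with $d$ cyclically reduced. So every nonzero power of $h$ begins and ends outside $A^{\pm1}$. Hence there is no cancellation between the factors of an alternating product of nontrivial elements of $U$ and nonzero powers of $h$. Therefore, with $\langle z\rangle$ infinite cyclic, the homomorphism $U*\langle z\rangle\to V$ that fixes $U$ pointwise and sends $z$ to $h$ is injective.

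Precompose it with the automorphism of $U*\langle z\rangle$ that fixes $U$ pointwise and sends $z$ to $azb$. The result is an injective homomorphism taking the independent sequence $u_1,\dots,u_n,z$ to $u_1,\dots,u_n,g$.
\end{proof}

\begin{repB}
Let $\psi$ be an injective endomorphism of a free group $F$, let $v\in F$, and put $v_i=\psi^i(v)$ for $i\ge0$. If $V=\langle v_0,v_1,v_2,\dots\rangle$ is not finitely generated, then $v_0,v_1,v_2,\dots$ is a free basis of $V$.
\end{repB}

\begin{proof}
By the Nielsen--Schreier theorem, $V$ has a free basis $B$. We show by induction on $n$ that $v_0,\dots,v_{n-1}$ is independent, starting from the empty sequence at $n=0$.

Suppose that $v_0,\dots,v_{n-1}$ is independent. Choose a finite set $A\subseteq B$ such that $U=\langle A\rangle$ contains these $n$ elements. Since $V$ is not finitely generated, $U\ne V$. So there is a least $k$ with $v_k\notin U$, and $k\ge n$. The elements $v_{k-n},\dots,v_{k-1}$ lie in $U$, and they are independent because they are the images of $v_0,\dots,v_{n-1}$ under the injective homomorphism $\psi^{k-n}$. By Lemma~\ref{lem:factor}, the sequence $v_{k-n},\dots,v_k$ is independent. Applying $\psi^{k-n}$ to any relation $W(v_0,\dots,v_n)=1$ gives $W(v_{k-n},\dots,v_k)=1$, so $v_0,\dots,v_n$ is independent as well.
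\end{proof}

\section{Two-generator subgroups of mapping tori}

\begin{conv}
We write $\theta\colon G_\phi\to\Z$ for the homomorphism with $\theta(F)=0$ and $\theta(t)=1$.
\end{conv}

The next observation will be used once in $G_\phi$ and once in a free group of rank two.

\begin{lem}\label{lem:rewrite}
Let $K$ be a group generated by a subset $S$ and an element $\tau$, and let $\eta\colon K\to\Z$ be a homomorphism with $\eta(S)=0$ and $\eta(\tau)\ne0$. If $\eta(g)=0$, then for all sufficiently large $N$,
\[
\tau^Ng\tau^{-N}\in\langle \tau^if\tau^{-i}\mid f\in S,\ i\ge0\rangle .
\]
\end{lem}

\begin{proof}
Moving the powers of $\tau$ to the right in a word for $g$ gives
\[
g=(\tau^{i_1}f_1\tau^{-i_1})\cdots(\tau^{i_r}f_r\tau^{-i_r})\,\tau^e,\qquad f_j\in S^{\pm1}.
\]
Applying $\eta$ shows that $e=0$. Now take any $N$ with $N+i_j\ge0$ for all $j$.
\end{proof}

\begin{repA}
Suppose that $\phi$ is an injective endomorphism of a free group $F$ of finite or infinite rank. If $H\le G_\phi$ is generated by two elements, then $H$ is free or is conjugate to a finitary sub-mapping torus of $G_\phi$.
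\end{repA}

\begin{proof}
Let $H=\langle x,y\rangle$. Inverting a generator, exchanging the generators, or replacing $x$ by $xy^{-1}$ does not change $H$. By the Euclidean algorithm we may therefore assume that $\theta(x)=m\ge0$ and $\theta(y)=0$. Since $t^iFt^{-i}\le F$ for $i\ge 0$, Lemma~\ref{lem:rewrite} with $S=F$ and $\tau=t$ gives an $N$ such that
\[
u=t^N(xt^{-m})t^{-N}\qquad\text{and}\qquad v=t^Nyt^{-N}
\]
both lie in $F$. After replacing $H$ by $t^NHt^{-N}$ we have $H=\langle s,v\rangle$, where $s=ut^m$.

If $m=0$ then $H\le F$ is free, and if $m\ge1$ and $v=1$ then $H$ is infinite cyclic. So assume that $m\ge1$ and $v\ne1$. The map $\psi(f)=sfs^{-1}=u\phi^m(f)u^{-1}$ is an injective endomorphism of $F$. Put $v_i=\psi^i(v)=s^ivs^{-i}$ and $V=\langle v_0,v_1,\dots\rangle$. Then
\[
1\ne V\le F,\qquad sVs^{-1}\le V,\qquad H=\langle s,V\rangle .
\]
Thus if $V$ is finitely generated, $H$ is a finitary sub-mapping torus.

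Otherwise the sequence $v_0,v_1,\dots$ is independent, by Proposition~\ref{prop:B}. Let $\pi\colon F(\sigma,\nu)\to H$ be the epimorphism from the free group of rank two given by $\pi(\sigma)=s$ and $\pi(\nu)=v$, and let $w\in\ker\pi$. By Lemma~\ref{lem:rewrite} with $S=\{\nu\}$, $\tau=\sigma$ and $\eta=\theta\circ\pi$, some conjugate of $w$ equals
\[
W(\nu,\ \sigma\nu\sigma^{-1},\ \dots,\ \sigma^n\nu\sigma^{-n})
\]
for some $n\ge0$ and some freely reduced word $W$. Applying $\pi$ gives $W(v_0,\dots,v_n)=1$. By independence $W$ is empty, so $w=1$. Hence $\pi$ is an isomorphism and $H$ is free of rank two.
\end{proof}

\begin{rem}
Apart from the case $m=0$, freeness of $F$ was used only to know that $V$ is free when it is not finitely generated. So let $F$ be any group in which every subgroup is finitely generated or free, such as a closed surface group, and let $\phi$ be an injective endomorphism of $F$. With the same definitions, the same proof shows that a two-generator subgroup of $G_\phi$ is free, conjugate into $F$, or conjugate to a finitary sub-mapping torus.
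\end{rem}

\end{document}
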